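\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Miss}{Miss}

\title{Clairvoyant embedding in high dimension:\\ the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent coin-tossing fields on $\bbZ^d$. An $M$-embedding of $X$ into $Y$ is an injective $M$-Lipschitz map $\varphi:\bbZ^d\to\bbZ^d$ with $Y\circ\varphi=X$. Such maps are known to exist for very large $M$. We show that in the maximum norm the least possible $M$ is $2$, for every $d\ge100$. We also show that one constant serves for all dimensions and all $\ell^p$ norms. Finally, we consider pairs of random sequences indexed by the vertices of a graph, to be embedded in step with their neighbors. This can be done exactly when the graph has polynomial growth. The proofs adapt the hierarchical method of walls and holes due to G\'acs.
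\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be independent \df{coin-tossing fields} on $\bbZ^d$: all their values are independent and uniform in $\{0,1\}$. An \df{embedding} of $X$ into $Y$ is an injective map $\varphi:\bbZ^d\to\bbZ^d$ with $Y(\varphi(x))=X(x)$ for all $x$. Given a norm, it is an \df{$M$-embedding} if $\|\varphi(x)-\varphi(x')\|\le M\|x-x'\|$ for all $x,x'$. How small can $M$ be?

For $d=1$ and increasing maps, Grimmett, Liggett and Richthammer~\cite{GLR} asked whether any finite $M$ will do. G\'acs~\cite{GacsEmb} and, independently, Basu and Sly~\cite{BS} proved that the answer is yes. For fields, Grimmett and Holroyd~\cite{GH} showed that a constant configuration has no Lipschitz embedding into $Y$, and asked whether some other configuration has one. Basu, Sidoravicius and Sly~\cite{BSS} showed that $X$ has one. Their proof is written for $d=2$ and presented as extending to higher dimensions, so we do not claim the mere existence of an $M$ for each $d$ as new.

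In these proofs $M$ is the large parameter that starts a multi-scale induction. They give no control of its dependence on $d$, and to our knowledge the least $M$ has not been determined in any dimension. We determine it, for the maximum norm, in all high dimensions.

\begin{theorem}\label{thm:two}
In the maximum norm, if $d\ge100$ then almost surely $X$ has a $2$-embedding into $Y$. For every $d$, almost surely it has no $1$-embedding.
\end{theorem}

The Lipschitz constant of a map $\bbZ^d\to\bbZ^d$ in this norm is an integer, so the optimum is exactly~$2$. For the other dimensions and norms we have the following.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $M$ such that for every $d\ge1$, almost surely there is an embedding $\varphi$ of $X$ into $Y$ with
\[
 M^{-1}\|x-x'\|_p\le\|\varphi(x)-\varphi(x')\|_p\le M\|x-x'\|_p
\]
for all $x,x'\in\bbZ^d$ and all $1\le p\le\infty$.
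\end{theorem}

By an observation of Sly recorded in~\cite{GacsEmb}, independence of $X$ and $Y$ can be dropped from Theorem~\ref{thm:uniform} at the price of squaring $M$: embed $X$ into a third, independent field, and that field into $Y$.

On large scales, our maps need freedom of movement in just one coordinate direction. This leads to a version of the embedding problem with many sequences. Let $G$ be a countable connected graph, and let $X,Y$ be independent coin-tossing fields on $\bbZ\times G$. So each vertex carries a pair of sequences. A \df{synchronous $m$-embedding} is a map $n:\bbZ\times G\to\bbZ$ such that, for all $i$ and all vertices $v$ and neighbors $u$ of $v$,
\[
 Y(n(i,v),v)=X(i,v),\qquad 1\le n(i+1,v)-n(i,v)\le m,\qquad |n(i,u)-n(i,v)|\le m .
\]
When $G$ is a single vertex, this is the problem of~\cite{GLR} for two-sided sequences.

\begin{theorem}\label{thm:sync}\
\begin{enumerate}[\upshape(a)]
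\item Let $\gamma\ge0$ be an integer. If for every $r$, all balls of radius $r$ in $G$ have at most $(2r+1)^\gamma$ vertices, then almost surely there is a synchronous $m$-embedding with $m\le C(\gamma+1)\log(\gamma+2)$. Here $C$ is an absolute constant.
\item If a synchronous $m$-embedding exists with positive probability, then all balls of radius $r\ge1$ in $G$ have at most $(12mr)^{m+1}$ vertices.
\end{enumerate}
Thus a synchronous $m$-embedding exists for some $m$ if and only if $G$ has polynomial growth, uniformly in the center of the ball.
\end{theorem}

All three theorems reduce to one problem of dependent percolation. Group the sites of $Y$ into cells indexed by $\bbZ\times G$, and record the cells in a field $Z$. Almost every cell contains both symbols in good supply, and then $Z=*$. Each of the other cells demands one particular symbol, $Z=0$ or $Z=1$. Call a pair $(x,t)$ open if shifting $x$ by $t$ along its row takes it to a cell that accepts $X(x)$. We need a Lipschitz surface $t=h(x)$ of open pairs. A demanding cell closes about half of the pairs along an infinite line, and the surface has to cross this line.

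The idea that overcomes such obstacles is that of G\'acs~\cite{GacsWalks,GacsEmb}. An obstacle in one field is a \emph{wall}, and a place in the other field where it can be passed is a \emph{hole}. Holes are much more frequent than the walls they fit. An isolated light wall can therefore be brought to a hole at the cost of a small change of slope. Heavy walls, walls close to each other, and places where holes are missing become the walls of a new structure of the same kind, on a larger scale. From Basu and Sly~\cite{BS} we take the way of keeping accounts: a high moment of the inverse hole probability, improved at each level by trying several shifts, and a union bound over the types of light wall.

We add two devices, which free the method from the geometry of the underlying space. First, a wall is described by a short label, and its holes depend on the label only. Second, a hole comes with a bound on the conditional probability of finding walls around it. This allows holes to be joined by the Lov\'asz local lemma, with no need to construct block boundaries. As a result, the proof uses nothing about $G$ but its volume growth, and cells of size $O(d\log d)$ suffice in $\bbZ^d$. A separate construction (Lemma~\ref{lem:cells}) fits exponentially large cells within the Lipschitz constant~$2$.

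Section~\ref{sec:structure} defines the structures. Section~\ref{sec:application} states the main lemma and derives the theorems from it. Section~\ref{sec:scaleup} describes the scale-up operation, and Section~\ref{sec:bounds} shows that it preserves the probability bounds. Section~\ref{sec:approx} shows how a solution on one level gives a solution on the level below. Section~\ref{sec:mainproof} puts these together.

\section{Walls and holes}\label{sec:structure}

\subsection{Notation}

Let $G$ and $\gamma$ be as in Theorem~\ref{thm:sync}(a). On $V=\bbZ\times G$ and $\bar V=\bbR\times G$ we use the metric
\[
 \dist\bigl((i,v),(j,u)\bigr)=\max\bigl(|i-j|,\dist_G(v,u)\bigr).
\]
For $x=(i,v)$ we write $x+t=(i+t,v)$, and similarly for sets. We fix an origin $o\in V$. The closed $r$-neighborhood of a set or point $A$ in $\bar V$ is $N(A,r)$. An event is \df{determined on} $A$ if it depends only on the values in $A\cap V$ of the field in question. A set of points, or a family of sets, is \df{$r$-connected} if any two of its members are joined by a chain of members with consecutive distances at most $r$. Put $D=2\gamma+2$. A ball of radius $r\ge3$ around a point of $V$ contains at most $r^D$ points of $V$.

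The scales are given by
\[
 \om_0=2^{60}D^3,\qquad \om_{k+1}=\lfloor\om_k^{3/2}\rfloor,\qquad L_k=\om_k^{40}.
\]
When the level $k$ is fixed we omit it, and mark objects of level $k+1$ by a star. We also use
\[
 a_j=L\om^j,\qquad \theta=\om^{-1/2},\qquad q=L^{-10D},\qquad \eta=L^{-4D},\qquad \kappa=400D .
\]
On every level,
\begin{equation}\label{eq:scales}
 a_{19}\le L^*\le a_{20}=L^{3/2},\qquad
 k\le\log_2\om\le\om^{1/6},\qquad
 2^{20}D\log_2\om\le\sqrt\om .
\end{equation}
Since $\om\ge2^{60}$, each $a_{j+1}$ exceeds all the constant multiples of $a_j$ that will occur.

We work with two independent fields on $V$, each called \df{opposite} to the other. One is a coin-tossing field $X$. The other, $Z$, has independent, identically distributed values in $\{0,1,*\}$, with
\begin{equation}\label{eq:eps}
 \Prob\{Z(x)\ne*\}\le\eps_D:=L_0^{-12D}=(2^{60}D^3)^{-480D}.
\end{equation}

\subsection{The structure}

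\begin{definition}[Alarms, walls, shapes]\label{def:structure}
A \df{structure} $\cM$ of level $k$ consists of the following data for each of the two fields.
\begin{enumerate}[(a)]
\item A set $B\subseteq V$ of \df{alarms}, which is a function of the field. Its $L$-connected components are the \df{walls}.
\item A countable, nonrandom family of \df{shapes}, closed under the translations $W\mapsto W+t$, $t\in\bbZ$. A shape $W$ has a \df{body}, also denoted by $W$, which is a nonempty finite $2L$-connected subset of $V$. It also has a \df{cost} $c(W)\ge0$, unchanged by translation.
\item For each shape $W$, an event $O(W)$ concerning the field itself, and an event $H(W)$ concerning the opposite field. We read them as ``$W$ \df{occurs}'' and ``there is a \df{hole} for $W$''.
\item For each finite wall $K$, an occurring shape $W$ with $W\subseteq K\subseteq N(W,L/20)$. This is the \df{label} of $K$.
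\end{enumerate}
\end{definition}

\subsection{Conditions on the structure}

\begin{condition}\label{cond}
The following are required for both fields.
\begin{enumerate}[1.]
\item (Dependencies) The event $\{x\in B\}$ is determined on $N(x,L/10)$. The events $O(W)$ and $H(W)$ are determined on $N(W,L/10)$. The label of a finite wall $K$ is a function of $K$ and of the field on $N(K,L/10)$.
\item (Wall bound) Almost surely all walls are finite, and for every $x\in V$,
\begin{equation}\label{eq:wallbound}
 \sum_{W\ni x}\Prob(O(W))\,2^{\kappa c(W)+\theta|W|}\le q .
\end{equation}
\item (Hole bound) For every shape, $\Prob(H(W))\ge2^{-c(W)}$.
\item (Safety) Fix values of the opposite field on $N(W,L/10)$ for which $H(W)$ holds. Given these values, each point $y\notin N(W,L/20)$ is an alarm of that field with probability at most $\eta$.
\end{enumerate}
\end{condition}

Almost surely every alarm is within $L/20$ of a point of an occurring shape. So the wall bound implies
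\begin{equation}\label{eq:alarm}
 \Prob\{x\in B\}\le L^Dq=L^{-9D}.
\end{equation}

\subsection{Fittings}

Let $f:\bar V\to\bbR$ have Lipschitz constant at most $1/2$. The map $F(x)=x+f(x)$ is a bijection of $\bar V$, increasing on each row, and it multiplies distances by factors between $1/2$ and $3/2$. We use it to view both fields in one picture. The \df{position} of a point $x$ of the field $X$ is $x$ itself. The position of a point $y$ of the field $Z$ is $F^{-1}(y)$. Passing to positions multiplies distances by factors between $2/3$ and $2$. If $f$ is changed by at most $a$, positions move by at most $2a$.

\begin{definition}[Fitting]\label{def:fitting}
Fix the values of both fields. A \df{fitting} of level $k$, with \df{slope} $\sigma\le1/2$ and \df{radius} $R$, consists of a $\sigma$-Lipschitz function $f:\bar V\to\bbR$ and a set of finite walls of level $k$. These walls are called \df{fitted}, and each has an integer \df{shift} $t$. A fitted wall of $X$ with label $W$ has \df{place} $W$ and \df{image} $W+t$. For a fitted wall of $Z$, both the place and the image are $W-t$. An alarm is \df{excused} if it lies within $L/20$ of the image of a fitted wall of the opposite field. We require:
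\begin{enumerate}[(F1)]
\item For each fitted wall, $f=t$ on the $L/10$-neighborhood of its place, and there is a hole for its image.
\item The places of different fitted walls are at distance at least $L/2$.
\item Every alarm whose position is within $R$ of $o$ belongs to a fitted wall or is excused.
\end{enumerate}
\end{definition}

By (F1), the place of a fitted wall is the set of positions of its label. It is also the set of positions of its image, viewed in the opposite field. For $r\le L/10$, a point of the wall's own field is within $r$ of the label exactly when its position is within $r$ of the place. The same holds for a point of the opposite field and the image.

\subsection{Base structure}

\begin{example}\label{ex:base}
On level $0$, the field $X$ has no alarms and no shapes. The alarms of $Z$ are the points where $Z\ne*$. A shape of $Z$ is a nonempty finite $L_0$-connected set with a symbol $0$ or $1$ written at each point, and its cost is $c(W)=|W|$. The event $O(W)$ says that $Z$ shows these symbols, and $H(W)$ says that $X$ shows them. The label of a finite wall is the wall itself, with the values of $Z$.
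\end{example}

\begin{lemma}\label{lem:base}
The structure of Example~\ref{ex:base} satisfies Condition~\ref{cond}.
\end{lemma}

\begin{proof}
Only the wall bound needs an argument. By walking around a spanning tree, we see that at most $L^{2D(j-1)}$ sets of $j$ points are $L$-connected and contain $x$. Since $2^{\kappa+2}\le L^D$, the sum in \eqref{eq:wallbound} is at most
\[
 \sum_{j\ge1}L^{2D(j-1)}\bigl(2^{\kappa+1}\eps_D\bigr)^j\le L^{-11D}\le q .
\]
An infinite wall would produce infinitely many occurring shapes through one point. By the Borel--Cantelli lemma this has probability $0$.
\end{proof}

\section{Application to the theorems}\label{sec:application}

\subsection{The main lemma}

The positive parts of our theorems will follow from the next one.

\begin{theorem}\label{thm:surface}
Let $X,Z$ satisfy \eqref{eq:eps}. Almost surely there is a function $h:V\to\bbZ$ with the following properties, where $\psi(x)=x+h(x)$.
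\begin{enumerate}[\upshape(a)]
\item $|h(x)-h(x')|\le\lceil\dist(x,x')/2\rceil$ for all $x,x'$.
\item If $Z(\psi(x))\ne*$, then $X(x)=Z(\psi(x))$, and no other point has the same image under $\psi$.
\end{enumerate}
\end{theorem}

By (a), $\psi$ advances along a row in steps of $0$, $1$ or $2$, and it takes no value more than twice.

\begin{lemma}[Main]\label{lem:main}
There are structures $\cM^k$ of all levels $k\ge0$ that satisfy Condition~\ref{cond}, with $\cM^0$ given by Example~\ref{ex:base}, and that have the following property.

Whenever there is a fitting of level $k+1$ with slope $\sigma\le1/2-10/\om_k$ and radius $R$, there is a fitting of level $k$ with slope $\sigma+10/\om_k$ and radius $R-L_{k+1}$. If the first function vanishes at $o$, and neither field has an alarm of level $k$ within $L_{k+1}$ of $o$, then the second function can be chosen to vanish at $o$.
\end{lemma}

Sections~\ref{sec:scaleup}--\ref{sec:mainproof} prove this lemma. Let us first use it.

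\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By \eqref{eq:alarm}, we have probability at least $1-2\sum_kL_{k+1}^DL_k^{-9D}>1/2$ that for every $k$, neither field has an alarm of level $k$ within $L_{k+1}$ of $o$. Assume this event, and fix a level $j$. The function $f=0$, with no fitted walls, is a fitting of level $j$ with slope $0$ and radius $L_{j+1}$. Apply Lemma~\ref{lem:main} $j$ times. Since $\sum_k10/\om_k<1/2$, we get a fitting of level $0$ with slope at most $1/2$, radius at least $L_{j+1}/2$, and $f(o)=0$.

The function $h=\lfloor f\rfloor$ satisfies (a). Suppose that $\dist(x,o)\le L_{j+1}/2-2$ and that $y=\psi(x)$ has $Z(y)\ne*$. The position of $y$ is within $2$ of $x$. As $X$ has no walls of level $0$, the alarm $y$ is not excused, so it lies in a fitted wall, with some shift $t$. By (F1) we have $X(y-t)=Z(y)$, and $F$ is the translation by $t$ near $y-t$. Since $F$ is increasing on rows, $y-t$ is the only point of $V$ that $\psi$ maps to $y$. So (b) holds at $x$.

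Let $j\to\infty$. By (a) and $h(o)=0$, a subsequence of these functions converges pointwise, and the limit satisfies (a) and (b) everywhere. The same compactness shows that the existence of $h$ is a measurable event. It has positive probability and is invariant under the ergodic translation $x\mapsto x+1$ of the pair $(X,Z)$. So it has probability $1$.
\end{proof}

\subsection{Embedding into cells}

Write the points of $\bbZ^d$ as $(i,v)$ with $v\in\bbZ^{d-1}$. Let $G$ be $\bbZ^{d-1}$, with edges between points at distance $1$ in the maximum norm. Then $V=\bbZ^d$, its metric is the maximum norm, and we can take $\gamma=d-1$, $D=2d$. Put
\[
 \nu_d=1920\,d\,\bigl(60+3\log_2(2d)\bigr).
\]

\begin{lemma}\label{lem:intocells}
Let $C(v)\subseteq\bbZ^{d-1}$, $v\in\bbZ^{d-1}$, be disjoint sets of a common finite size $\nu\ge\nu_d$. Almost surely there are a function $h$ satisfying Theorem~\ref{thm:surface}(a) and an embedding $\varphi$ of $X$ into $Y$ with
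\[
 \varphi(i,v)\in\{i+h(i,v)\}\times C(v)\qquad\text{for all }(i,v).
\]
\end{lemma}

\begin{proof}
Set $Z(j,v)=*$ if $Y$ takes each value at least twice on the cell $\{j\}\times C(v)$. Otherwise let $Z(j,v)$ be the value of $Y$ at a fixed point of the cell. Then
\[
 \Prob\{Z(j,v)\ne*\}\le2(\nu+1)2^{-\nu}\le2^{-\nu/2}\le\eps_{2d},
\]
so Theorem~\ref{thm:surface} applies. A cell marked $*$ receives at most two points under $\psi$. Any other cell receives at most one, whose symbol it contains. In both cases these points can be sent to distinct sites of the cell that carry their symbols.
\end{proof}

Cubes of side $2$ as cells would give the Lipschitz constant $3$. The following cells do better.

\begin{lemma}[Cells]\label{lem:cells}
Let $e=\lfloor(d-1)/2\rfloor$. There are disjoint sets $C(v)\subseteq\bbZ^{d-1}$, $v\in\bbZ^{d-1}$, each of size $\lfloor(3/2)^e\rfloor$, such that
\[
 z\in C(v),\quad z'\in C(v'),\quad \|v-v'\|_\infty\le1\qquad\Longrightarrow\qquad\|z-z'\|_\infty\le2 .
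\]
\end{lemma}

\begin{proof}
We start in the plane. For $j\in\bbZ$ let $g(j)=(\lfloor j/2\rfloor,\lceil j/2\rceil)$. To a point $v\in\bbZ^2$ with coordinate sum $s$ we offer the two \emph{options}
\[
 v+g(j),\qquad j\in\{\lfloor s/2\rfloor,\ \lfloor s/2\rfloor+1\}.
\]
If $\|v-v'\|_\infty\le1$ then $|s-s'|\le2$. Hence $|j-j'|\le2$ for the indices of any options of $v$ and $v'$, and so $\|g(j)-g(j')\|_\infty\le1$. These options are thus at distance at most $2$.

If $s=2l$, the options of $v$ have coordinate sums $3l$ and $3l+1$. If $s=2l+1$, they have sums $3l+1$ and $3l+2$. Let $v$ send weight $1/3$ to its option with sum $3l+1$, and weight $2/3$ to the other one. A point with sum $3l+1$ is an option of exactly two points, and a point with sum $3l$ or $3l+2$ is an option of exactly one. So every point sends total weight $1$ and receives total weight $2/3$.

In $\bbZ^{d-1}$, arrange $2e$ of the coordinates in pairs, and choose an option in each pair. A leftover coordinate stays unchanged. With product weights, every point sends weight $1$ and receives weight $(2/3)^e$. Therefore the points of any finite set $A$ have, together, at least $(3/2)^e|A|$ options. Apply Hall's marriage theorem, which holds for infinite families of finite sets~\cite{Hall}, to $\lfloor(3/2)^e\rfloor$ copies of each $v$. It gives each $v$ that many options of its own.
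\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $d=100$ we have $(3/2)^{49}>4\cdot10^8$, while $\nu_{100}<2\cdot10^7$. For $d\ge100$ we have $e\ge(d-2)/2$ and $\nu_{d+1}/\nu_d<1.1<(3/2)^{1/2}$. So $\lfloor(3/2)^e\rfloor\ge\nu_d$ for all $d\ge100$. Apply Lemma~\ref{lem:intocells} to the cells of Lemma~\ref{lem:cells}. Let $\|x-x'\|_\infty=1$. The first coordinates of $\varphi(x)$ and $\varphi(x')$ differ by at most $1+|h(x)-h(x')|\le2$. The other coordinates differ by at most $2$, by Lemma~\ref{lem:cells}. Hence $\varphi$ is a $2$-embedding.

A $1$-embedding maps each ball around $0$ injectively into the ball of the same radius around $\varphi(0)$, and hence onto it. So for every $r\ge1$, the number of ones of $X$ at distance $r$ from $0$ equals the number of ones of $Y$ at distance $r$ from $\varphi(0)$. For a fixed value of $\varphi(0)$ these events are independent, and each has probability at most $1/2$. There are only countably many values of $\varphi(0)$, so almost surely no $1$-embedding exists.
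\end{proof}

\subsection{Synchronous embedding}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
(a) Let $b=\lceil\log_2(4/\eps_D)\rceil$. Cut each row of $Y$ into blocks of length $2b$. Set $Z(j,v)=*$ if $Y$ takes both values on each half of the $j$th block of row $v$. Otherwise let $Z(j,v)$ be the first value of $Y$ in this block. Then \eqref{eq:eps} holds, and we can apply Theorem~\ref{thm:surface}. Send each $x$ to a site with symbol $X(x)$ in the block $\psi(x)$. If two points share a block, use its left half for the left point and its right half for the right point. The resulting map is increasing on rows, with gaps less than $6b$. On neighboring rows its values differ by less than $4b$. So $m=6b=O(D\log D)$ will do.

(b) Let $U$ be a finite subset of the ball of radius $r$ around a vertex $v$. Put $\ell=\lceil\log_2(4mr+2)\rceil\le3mr$ and $\Lambda=6m^2r$. For $t\ge1$, let $S_t$ be the set of $u\in U$ such that $Y(\cdot,u)$ vanishes on the interval $(t\Lambda,t\Lambda+m\ell]$. These sets are independent, and almost surely
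\[
 \frac1T\sum_{t=1}^T|S_t|\to|U|\,2^{-m\ell}\qquad(T\to\infty).
\]

Suppose that $n$ is a synchronous $m$-embedding. Let $i_t(u)$ be the least $i$ with $n(i,u)>t\Lambda$, and let $i_t=i_t(v)$. Then
\[
 6mr\le i_{t+1}-i_t\le\Lambda,\qquad |i_t(u)-i_t|\le mr\quad(u\in U).
\]
For $u\in S_t$, the sequence $X(\cdot,u)$ has $\ell$ consecutive zeros starting at $i_t(u)$. So it has a run of $\ell$ zeros starting within $mr$ of $i_t$.

Now fix $Y$ and the value of $i_0$. There are at most $\Lambda^T$ possibilities for $(i_1,\dots,i_T)$. For each of them, the required runs lie in disjoint windows of $X$. Each window contains its run with probability at most $(2mr+1)2^{-\ell}\le1/2$. Thus an embedding with this $i_0$ exists with conditional probability at most $\Lambda^T2^{-(|S_1|+\dots+|S_T|)}$. If $|U|2^{-m\ell}>\log_2\Lambda$, this tends to $0$ for almost every $Y$ and every $i_0$. Therefore
\[
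 |U|\le2^{m\ell}\log_2\Lambda\le(12mr)^{m+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $x=(i,v)$ and $x'=(i',v')$ be distinct. Write $\delta=\|x-x'\|_p$ and $\delta'=\|\varphi(x)-\varphi(x')\|_p$. Both are at least $1$.

There is an absolute $d_1$ such that $\binom{d-1}2\ge\nu_d$ for $d>d_1$. For these $d$, apply Lemma~\ref{lem:intocells} with
\[
 C(v)=\{2v+u:\ u\in\{0,1\}^{d-1}\text{ has exactly two ones}\}.
\]
The first coordinates of $\varphi(x)$ and $\varphi(x')$ differ by at most $2\delta$. The remaining parts differ by at most $2\delta+4$ in norm. So $\delta'\le8\delta$. Conversely, each coordinate of $v-v'$ is at most as large in absolute value as the corresponding coordinate of $\varphi(x)-\varphi(x')$. Hence $\|v-v'\|_p\le\delta'$. Also
\[
 |i-i'|\le\delta'+|h(x)-h(x')|\le\delta'+\tfrac12\bigl(|i-i'|+\delta'+1\bigr),
\]
which gives $|i-i'|\le4\delta'$. So $\delta\le5\delta'$.

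For $d\le d_1$, put $\varphi(i,v)=(n(i,v),v)$ with $n$ from Theorem~\ref{thm:sync}(a). Here $m$ is bounded by an absolute constant. We have
\[
 |i-i'|-m\|v-v'\|_\infty\le|n(x)-n(x')|\le m|i-i'|+m\|v-v'\|_\infty,
\]
and so $\delta'\le(2m+1)\delta$ and $\delta\le(m+2)\delta'$.
\end{proof}

\section{The scaled-up structure}\label{sec:scaleup}

Let $\cM=\cM^k$ have been constructed, and assume that it satisfies Condition~\ref{cond}. We now define $\cM^*=\cM^{k+1}$. Unless they are starred or said to have level $k+1$, alarms, walls and shapes are those of $\cM$.

\subsection{The scale-up construction}

\begin{definition}[Light and heavy]
A shape $W$ is \df{small} if $|W|\le\om$. It is \df{light} if it is small and $c(W)\le\log_2\om$. A wall is light if it is finite and has a light label. All other shapes and walls are \df{heavy}.
\end{definition}

A small shape has diameter at most $2L\om$, and a light wall has diameter at most $3L\om$. The steps below are carried out for each of the two fields.

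\begin{step}[Missing holes]
Let $\Miss(x)$ be the following event: for some light shape $W\ni x$ of the opposite field, none of the events
\[
 H(W+ia_2),\qquad 0\le i<\om^3,
\]
holds. This event is determined on $N(x,2a_5)$. The point $x$ is a \df{void} if $\Miss(x)$ holds and there is no alarm within $a_6$ of $x$.
\end{step}

\begin{step}[Alarms]
A wall $K$ is \df{free} if it is light and $N(K,a_{11})$ contains no void and no alarm outside $K$. The set $B^*$ consists of the voids and of the points of all walls that are not free.
\end{step}

\begin{step}[Shapes]
A \df{part} is either a shape or a single point $x$. A point part has cost $0$, and it occurs if $\Miss(x)$ holds. A shape $W$ of level $k+1$ is a nonempty finite family of parts such that:
\begin{enumerate}[(i)]
\item the parts are more than $L$ apart, and each point part is more than $a_6$ from all other parts;
\item the family is $2L^*$-connected;
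\item the family does not consist of just one light shape.
\end{enumerate}
Its body is the union of the bodies of its parts. It occurs if all its parts occur. We call $W$ \df{simple} if it consists of just one small shape $W_1$. In this case $c(W_1)>\log_2\om$, by (iii). The cost is
\[
 c(W)=\begin{cases}
 c(W_1)-\log_2\om+3&\text{if $W$ is simple},\\[2pt]
 \sum_{P}c(P)+|W|/L&\text{otherwise},
 \end{cases}
\]
where the sum runs over the parts.
\end{step}

\begin{step}[Labels]\label{step:labels}
A wall $K^*$ of level $k+1$ is a union of walls and voids. Let it be finite. Among its voids, select a maximal set with mutual distances greater than $a_6$, greedily along a fixed enumeration of $V$. The parts of the label $W$ of $K^*$ are the selected voids and the labels of the walls contained in $K^*$.
\end{step}

\begin{step}[Holes]
Let $W$ be a shape of level $k+1$, and let $W_1,\dots,W_j$ be those of its parts that are shapes ($j=0$ is possible). The \df{offsets} of $W$ are $0,a_2,2a_2,\dots,(\om-1)a_2$ if $W$ is simple. Otherwise the only offset is $0$. The event $H(W)$ says that for some offset $s$, the opposite field has the following properties.
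\begin{enumerate}[(H1)]
\item The events $H(W_i+s)$ hold for $i=1,\dots,j$.
\item Every alarm in $N(W,L^*/20)$ lies in one of the sets $N(W_i+s,L/20)$.
\item Every void in $N(W,L^*/20)$ lies in $N(W,a_7)$.
\item For every $y\notin N(W,L^*/20)$, the conditional probability of $y\in B^*$, given the values of the field on $N(W,L^*/10)$, is at most $\eta^*$.
\end{enumerate}
\end{step}

\subsection{Combinatorial properties}

\begin{lemma}\label{lem:comb}
The data $\cM^*$ form a structure of level $k+1$. It satisfies the dependency and safety requirements of Condition~\ref{cond}. Moreover:
\begin{enumerate}[\upshape(a)]
\item A finite wall of level $k+1$ lies within $a_6$ of its label.
\item The event $\{x\in B^*\}$ is determined on $N(x,a_{12})$.
\item The parts of a shape of level $k+1$ occur independently of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the family $W$ of Step~\ref{step:labels}. Clearly $W\subseteq K^*\subseteq N(W,a_6)$, all parts occur, and (i) holds. Since $K^*$ is $L^*$-connected, the family is $(L^*+2a_6)$-connected, which gives (ii). For (iii), suppose that $K^*$ is a single light wall $K$. As $K$ is not free, there is a void or another wall within $a_{11}$ of it. Such a wall is not free either. So the void or the wall belongs to $K^*$, a contradiction. Thus $W$ is a shape and (a) holds.

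Whether $x$ is a void is determined on $N(x,2a_6)$. The field on $N(x,a_2)$ tells whether $x$ lies in a wall $K$ of diameter at most $3L\om$. If it does, the same values determine $K$ and its label. A wall of larger diameter is not free. For the smaller ones, freedom is determined on $N(K,a_{11}+2a_6)$. This proves (b).

The occurrence of a point part $x$ is determined on $N(x,2a_5)$, and that of any other part $P$ on $N(P,L/10)$. By (i) these sets are disjoint, which proves (c). They also lie in $N(W,L^*/10)$. Properties (H1)--(H4) are determined on $N(W,L^*/10)$ as well, and the label of $K^*$ is determined by $K^*$ and the field on $N(K^*,2a_6)$. Finally, safety is (H4).
\end{proof}

\section{Probability bounds}\label{sec:bounds}

\subsection{Missing holes}

\begin{lemma}\label{lem:miss}
For every $x$ we have $\Prob(\Miss(x))\le e^{-\om^2/2}$.
\end{lemma}

\begin{proof}
A small shape containing $x$ is specified by the following data.
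\begin{enumerate}[--]
\item A list of $\om$ points of $N(x,2L\om)$, possibly with repetitions, forming its body.
\item For each point, its symbol on level $0$, or else the level on which it entered as a point part.
\item For each level below $k$, the way in which the points are grouped into shapes of that level.
\end{enumerate}
So the number of such shapes is at most $\bigl((2L\om)^D(k+2)\,\om^k\bigr)^\om$. By \eqref{eq:scales} this is at most $e^{\om^2/2}$.

For a light shape $W$, the events $H(W+ia_2)$ are determined on disjoint sets, and each has probability at least $1/\om$. The probability that all $\om^3$ of them fail is at most $e^{-\om^2}$. A union bound finishes the proof.
\end{proof}

\subsection{Upper bound on walls}

\begin{lemma}\label{lem:wall}
The structure $\cM^*$ satisfies the wall bound.
\end{lemma}

\begin{proof}
Give each part $P$ the weight
\[
 w(P)=\Prob\{P\text{ occurs}\}\,2^{\kappa c(P)+\theta|P|/2}.
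\]
By \eqref{eq:wallbound} and Lemma~\ref{lem:miss}, for every $x$,
\begin{equation}\label{eq:parts}
 \sum_{P\ni x}w(P)\,2^{\theta|P|/2}\le q+2e^{-\om^2/2}\le2q .
\end{equation}
We have $\theta^*+\kappa/L\le\theta/2$. So by Lemma~\ref{lem:comb}(c), a shape of level $k+1$ that is not simple contributes at most the product of the weights of its parts to the sum \eqref{eq:wallbound} for $\cM^*$. Note that $q^*\ge L^{-15D}=q\,\om^{-200D}$. We divide the shapes containing $x$ into four classes, and show that each class contributes at most $q^*/4$.

\emph{1. Simple shapes.} Passing from $W_1$ to $W$ multiplies $2^{\kappa c}$ by $(8/\om)^\kappa\le\om^{-300D}$. The contribution is at most $q\,\om^{-300D}$.

\emph{2. One part, which is a shape but not a small one.} Here $|P|>\om$. By \eqref{eq:wallbound} and \eqref{eq:scales}, the contribution is at most $q\,2^{-\theta\om/2}\le q\,\om^{-300D}$.

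\emph{3. One point part.} The contribution is at most $2e^{-\om^2/2}\le q^*/4$, by \eqref{eq:scales}.

\emph{4. At least two parts.} A ball of radius $2L^*$ has at most $b=L^{2D}$ points. Let $S_j$ be the supremum over $x$ of the sum of $\prod w(P)$, taken over all $2L^*$-connected families of at most $j$ disjoint parts one of which contains $x$. Put $S_0=0$. Remove from such a family the part $P$ containing $x$. Each remaining component contains one of the at most $b|P|$ points of $N(P,2L^*)$, and different components contain different points. Hence
\[
 S_j\le\sup_x\sum_{P\ni x}w(P)\,(1+S_{j-1})^{b|P|}.
\]
Since $2qb\le(\theta/2)\ln2$, induction and \eqref{eq:parts} give $S_j\le2q$ for all $j$. In a family with at least two parts, some component remains after $P$ is removed. These families therefore contribute at most
\[
 \sum_{P\ni x}w(P)\bigl(e^{2qb|P|}-1\bigr)
 \le\frac{6qb}{\theta}\sum_{P\ni x}w(P)\,2^{\theta|P|/2}
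 \le\frac{12q^2b}{\theta}\le L^{-17D}\le\frac{q^*}4 .
\]
The first inequality uses $e^{\alpha u}-1\le(\alpha/\beta)e^{\beta u}$ for $0<\alpha\le\beta$ and $u\ge0$.

It remains to exclude infinite walls of level $k+1$. Almost surely all walls of level $k$ are finite. Step~\ref{step:labels}, applied to an infinite $K^*$, would then give an infinite $2L^*$-connected family of occurring parts. Its finite connected subfamilies with at least two parts are occurring shapes, and infinitely many of them contain one and the same point. By the bound just proved and the Borel--Cantelli lemma, this has probability $0$.
\end{proof}

In particular, \eqref{eq:alarm} holds on level $k+1$.

\subsection{Lower bound on holes}

We use the Lov\'asz local lemma in the following form (see~\cite[Lemma 5.1.1]{AS}). Suppose that each of $J$ events has probability at most $\eta$, and is independent of the collection of all but at most $\Delta$ of the others. If $e\eta(\Delta+1)\le1$, then with probability at least $(1-e\eta)^J$ none of the events holds.

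\begin{lemma}\label{lem:hole}
The structure $\cM^*$ satisfies the hole bound.
\end{lemma}

\begin{proof}
Fix a shape $W$ of level $k+1$ and an offset $s$. Let $E_s$ be the event that (H1)--(H4) hold with this offset. We first show that
\begin{equation}\label{eq:oneoffset}
 \Prob(E_s)\ge2^{-|W|/L}\prod_i\Prob(H(W_i+s)).
\end{equation}
The sets $A_i=N(W_i+s,L/10)$ are disjoint and lie in $N(W,a_4)$. A ball of radius $L/10$ meets at most one of them. The probability of (H1) is the product in \eqref{eq:oneoffset}. Condition on any values of the field on $\bigcup_iA_i$ for which (H1) holds. The other values are still independent. We list three kinds of bad event, each attached to a point $y\in V$.

\begin{enumerate}[1.]
\item For $y\in N(W,L^*/20)$ outside all the sets $N(W_i+s,L/20)$: the event $y\in B$. If $N(y,L/10)$ meets some $A_i$, its conditional probability is at most $\eta$ by safety. Otherwise the same bound follows from \eqref{eq:alarm}.

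\item For $y\in N(W,L^*/20)\setminus N(W,a_7)$: the event $\Miss(y)$. It is independent of the conditioning, and has probability at most $\eta$ by Lemma~\ref{lem:miss}.

\item For $y\in N(W,L^*/5)\setminus N(W,L^*/20)$: the event that (H4) fails at $y$. By Lemma~\ref{lem:comb}(b) it is determined on $N(y,a_{12})$. This ball misses all the $A_i$, so the event is independent of the conditioning. By Markov's inequality and \eqref{eq:alarm} on level $k+1$, its probability is at most $(L^*)^{-9D}/\eta^*\le\eta$.
\end{enumerate}

For $y\notin N(W,L^*/5)$, the event $y\in B^*$ is independent of the field on $N(W,L^*/10)$, and (H4) holds at $y$ by \eqref{eq:alarm}. So $E_s$ holds if no bad event does.

Each point carries at most two bad events, and they are determined on $N(y,a_{12})$. We can therefore take $\Delta+1=(L^*)^D$ and $J\le2|W|(L^*)^D$ in the local lemma. Since $\eta(L^*)^D\le L^{-5D/2}\le L^{-5}$, the lemma applies. The conditional probability of $E_s$ is at least
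\[
 (1-e\eta)^J\ge2^{-2e\eta J}\ge2^{-11|W|L^{-5}}\ge2^{-|W|/L}.
\]
This proves \eqref{eq:oneoffset}. If $W$ is not simple, \eqref{eq:oneoffset} and the hole bound for $\cM$ give $\Prob(H(W))\ge2^{-c(W)}$.

Let $W$ be simple. The events $H(W_1+s)$ for the different offsets are independent. Denote their probabilities by $p_s$, and put $\mu=\sum_sp_s\ge\om2^{-c(W_1)}$. We have $E_s\subseteq H(W_1+s)$, and $\Prob(E_s)\ge p_s/2$ by \eqref{eq:oneoffset}. The number of events $E_s$ that hold thus has mean at least $\mu/2$ and second moment at most $\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\[
 \Prob(H(W))\ge\frac{\mu^2/4}{\mu+\mu^2}\ge\frac{\min(1,\mu)}8\ge\frac{\om\,2^{-c(W_1)}}8=2^{-c(W)}.
\]
The last inequality uses $c(W_1)>\log_2\om$.
\end{proof}

\section{The approximation lemma}\label{sec:approx}

This section is deterministic. Its aim is the following.

\begin{lemma}[Approximation]\label{lem:approx}
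A fitting of level $k+1$ with slope $\sigma\le1/2-10/\om$ and radius $R$ gives rise to a fitting of level $k$ with slope $\sigma+10/\om$ and radius $R-L^*$. The two functions agree at every point that is farther than $2a_9$ from the original positions of all alarms of level $k$.
\end{lemma}

\subsection{Flattening}

All changes of the function will be made by the following variant of the usual Lipschitz extension formula.

\begin{lemma}\label{lem:flat}
Let $f$ be $\sigma$-Lipschitz on $\bar V$, and let the nonempty sets $S_i$ be at mutual distances at least $b$. Let $t_i$ be numbers with $|t_i-f|\le a$ on $S_i$. Then there is a $(\sigma+2a/b)$-Lipschitz function $f'$ such that $f'=t_i$ on $S_i$, $|f'-f|\le a$ everywhere, and $f'=f$ at all points whose distance from every $S_i$ is at least $b$.
\end{lemma}

\begin{proof}
Let $\sigma'=\sigma+2a/b$ and $d_i=\dist(\cdot,S_i)$. Put
\[
 f'=\max\Bigl(\sup_i(t_i-\sigma'd_i),\ \min\bigl(f,\ \inf_i(t_i+\sigma'd_i)\bigr)\Bigr).
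\]
Everywhere $|t_i-f|\le a+\sigma d_i$. Hence $t_i-\sigma'd_i\le f+a$ and $t_i+\sigma'd_i\ge f-a$. It follows that $|f'-f|\le a$ and that $f'$ is $\sigma'$-Lipschitz. Where $d_i\ge b$ we even have $t_i-\sigma'd_i\le f-a$ and $t_i+\sigma'd_i\ge f+a$. So on $S_j$ both the supremum and the infimum equal $t_j$, and at points with all $d_i\ge b$ we have $f'=f$.
\end{proof}

\subsection{Passing to the lower level}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $f$ be the function of the given fitting, and call its fitted walls \df{old}. Positions refer to $f$ unless we say otherwise. We will fit the walls contained in old walls, then certain free walls of $X$, and then certain free walls of $Z$.

\medskip\noindent\emph{1. Inherited walls.}
For each old wall, fix an offset $s$ with which (H1)--(H4) hold for its image. Let $t$ be its shift. The walls of level $k$ that it contains are called \df{inherited}. They get the shift $t+s$ if they belong to $X$, and $t-s$ if they belong to $Z$. In both cases their images are parts of the old image, translated by $s$. So by (H1) they have holes. Their places lie within $a_3$ of the old place.

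By (H2), an alarm within $L^*/20$ of the image of an old wall of the opposite field is excused by an inherited wall, and it lies within $a_3+L$ of that image. This has a consequence for light walls:
\begin{equation}\label{eq:swallow}
\parbox{0.82\textwidth}{If a light wall comes within $L^*/20$ of the image of an old wall of the opposite field, then it lies wholly within $a_4$ of that image, and all its points are excused.}
\end{equation}
Call a free wall \df{active} if it does not come within $L^*/20$ of any such image, and it has a point whose position is close enough to $o$. Close enough means within $R-L^*/3$ for a wall of $X$, and within $R-2L^*/3$ for a wall of $Z$.

\medskip\noindent\emph{2. Let $x$ be the position of a point of an active wall $K$. Then no alarm of level $k+1$, in either field, has its position within $a_{10}$ of $x$. In particular, all old places are farther than $a_{10}$ from $x$.}

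The alarms of level $k+1$ in the field of $K$ are more than $a_{11}$ from $K$, because $K$ is free. Their positions are then more than $2a_{11}/3$ from $x$.

Suppose that an alarm $y$ of level $k+1$ in the opposite field has its position within $a_{10}$ of $x$. This position is within $R$ of $o$, so (F3) leaves two cases.

If $y$ belongs to an old wall, then by Lemma~\ref{lem:comb}(a) its position is within $a_6$ of the place of that wall. So $K$ comes within $a_{10}+a_6<L^*/20$ of the image of that wall, and is not active.

Otherwise $y$ is excused on level $k+1$ by an old wall in the field of $K$. Now $y$ is an alarm of level $k$ or a void. By (H2) and (H3) it lies within $a_7$ of the image of that wall. Its position is then within $a_7$ of the place, which consists of positions of alarms of level $k+1$ in the field of $K$. Since $a_{10}+a_7<2a_{11}/3$, this too is impossible.

\medskip\noindent\emph{3. Active walls of $X$.}
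Let $W$ be the label of an active wall of $X$, and let $x\in W$. By part 2, the alarms of $Z$ with positions within $a_{10}$ of $x$ lie in free walls. Different free walls of $Z$ have positions more than $2a_{11}/3$ apart. So these alarms lie in a single wall, of diameter at most $3L\om$. Consider the two sets
\[
 N(W+t_0,\,2a_7),\qquad t_0\in\bigl\{\lfloor f(x)\rfloor,\ \lfloor f(x)\rfloor+a_8\bigr\}.
\]
Their points, viewed in $Z$, have positions within $4a_8$ of $x$. The two sets are more than $3L\om$ apart. Hence we can choose $t_0$ so that the corresponding set contains no alarm of $Z$. By part 2 it contains no void either.

It follows that $\Miss(x+t_0)$ fails for $Z$. The shape $W+t_0$ is light and contains $x+t_0$. So $H(W+t)$ holds for some integer $t$ with $t_0\le t<t_0+a_5$. We give the wall this shift. The set $N(W+t,a_7)$ contains no alarm of $Z$, and $|t-f|\le2a_8$ on $N(W,a_7)$.

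Now apply Lemma~\ref{lem:flat} with $a=2a_8$ and $b=a_9$ to the following sets, prescribing on each the shift of its wall:
\begin{enumerate}[--]
\item the sets $N(W,a_7)$, for the labels $W$ of the active walls of $X$;
\item the $L/10$-neighborhoods of the places of the walls inherited from old walls with simple labels.
\end{enumerate}
On a set of the second kind, $f$ equals the old shift, which differs from the new one by less than $a_3$. The sets are more than $a_9$ apart, by freedom, part 2 and (F2). For the same reasons they are more than $a_9$ from the $L/10$-neighborhoods of the places of the other inherited walls. Those walls have offset $0$, so $f$ already equals their shift there.

We obtain a function $f_1$ with Lipschitz constant at most $\sigma+4/\om$. It satisfies (F1) for all inherited walls and all active walls of $X$. Positions have moved by at most $4a_8$. Moreover:
\begin{equation}\label{eq:separated}
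\parbox{0.82\textwidth}{With respect to $f_1$, no alarm of $Z$ has its position within $a_7$ of the label of an active wall of $X$.}
\end{equation}

\medskip\noindent\emph{4. Active walls of $Z$.}
Let $W$ be the label of an active wall of $Z$, and let $y\in W$. Let $x$ and $x_1$ be the positions of $y$ with respect to $f$ and $f_1$. We claim that $N(x_1,a_7/2)$ contains no void and no alarm of $X$.

By part 2 it contains no void, and any alarm in it belongs to a free wall $K'$. Such a wall has a point within $R-L^*/3$ of $o$. If $K'$ came within $L^*/20$ of the image of an old wall of $Z$, then by \eqref{eq:swallow} it would lie within $a_4$ of that image. The image is also the place of that old wall, so this contradicts part 2. Thus $K'$ is active. But $x_1$ is within $a_7/2+L/20<a_7$ of its label, contrary to \eqref{eq:separated}. The claim follows.

Put $t_0=\lfloor f_1(x_1)\rfloor$. The point $y-t_0$ is within $1$ of $x_1$, so by the claim $\Miss(y-t_0)$ fails for $X$. Hence $H(W-t)$ holds for some integer $t$ with $t_0-a_5<t\le t_0$. We give the wall this shift. The set $N(W-t,L/10)$ lies within $2a_5$ of $x_1$, and on it $|t-f_1|\le3a_5$.

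For different active walls of $Z$, these sets are more than $a_{10}$ apart. Apply Lemma~\ref{lem:flat} to them and to $f_1$, with $a=3a_5$ and $b=a_6$. We obtain a function $f_2$ with Lipschitz constant at most $\sigma+10/\om$. It differs from $f_1$ only within $2a_6$ of the points $x_1$. By the claim, these points are more than $a_7/2$ from the places of all fitted walls of $X$. By part 2, they are more than $a_{10}/2$ from the places of the inherited walls of $Z$. So $f_2$ satisfies (F1) for all inherited and active walls. These walls, together with $f_2$, will be the new fitting.

\medskip\noindent\emph{5. The remaining requirements.}
Consider (F2). Labels of different walls of one field are more than $L$ apart, so their places are more than $2L/3$ apart. Now take one fitted wall from each field. If the wall of $Z$ is active, their places are at least $a_7/2-2a_5$ apart, by part 4. If only the wall of $X$ is active, they are at least $a_{10}-a_3$ apart, by part 2. If both are inherited, they are at least $L^*/2-a_3$ apart, by (F2) for the old walls.

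For (F3), take an alarm whose position with respect to $f_2$ is within $R-L^*$ of $o$. Positions have moved by at most $4a_8+6a_5$, so its original position is within $R-2L^*/3$ of $o$. Suppose first that it is also an alarm of level $k+1$. Then it belongs to an old wall, and its own wall is inherited; or it is excused by an old wall, and by part 1 also by an inherited one. Suppose next that it is not an alarm of level $k+1$. Then its wall is free. This wall is active, or else \eqref{eq:swallow} shows that the alarm is excused.

Finally, all changes of the function were made within $2a_9$ of the original positions of alarms of level $k$.
\end{proof}

\section{Proof of the main lemma}\label{sec:mainproof}

Start with the structure $\cM^0$ of Example~\ref{ex:base}, and obtain each $\cM^{k+1}$ from $\cM^k$ by the construction of Section~\ref{sec:scaleup}. Condition~\ref{cond} holds on level $0$ by Lemma~\ref{lem:base}. If it holds on level $k$, then it holds on level $k+1$: the dependencies and safety by Lemma~\ref{lem:comb}, the wall bound by Lemma~\ref{lem:wall}, and the hole bound by Lemma~\ref{lem:hole}.

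The passage from a fitting of level $k+1$ to one of level $k$ is Lemma~\ref{lem:approx}. Suppose that $f(o)=0$ and that no alarm of level $k$ lies within $L_{k+1}$ of $o$. Then the positions of all these alarms are more than $2L_{k+1}/3>2a_9$ from $o$, so the value at $o$ does not change. This proves Lemma~\ref{lem:main}.\qed

\section{Conclusions}

A hierarchical argument needs a large parameter, and for this reason it usually says little about the critical value of the problem. Here the dimension supplies the large parameter, and the Lipschitz constant can be brought all the way down to its optimum. The bound $d\ge100$ comes from crude estimates, and we have not tried to lower it. The optimal constant remains unknown in low dimensions, and also for the $\ell^1$ and Euclidean norms, where Theorem~\ref{thm:uniform} only shows that it is bounded independently of $d$.

For synchronous embeddings over $G=\bbZ^{d-1}$, $d\ge2$, Theorem~\ref{thm:sync} places the least $m$ between $d-2$ and $O(d\log d)$. We do not know whether the logarithm is needed.

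\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H.~Spencer.
\emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly.
Lipschitz embeddings of random fields.
\emph{Probab. Theory Related Fields} 172 (2018). arXiv:1609.01273.

\bibitem{BS}
R.~Basu and A.~Sly.
Lipschitz embeddings of random sequences.
\emph{Probab. Theory Related Fields} 159 (2014), 721--775.

\bibitem{GacsWalks}
P.~G\'acs.
Clairvoyant scheduling of random walks.
\emph{Random Structures Algorithms} 39 (2011), 413--485.

\bibitem{GacsEmb}
P.~G\'acs.
Clairvoyant embedding in one dimension.
\emph{Random Structures Algorithms} 47 (2015), 520--560.

\bibitem{GH}
G.~R.~Grimmett and A.~E.~Holroyd.
Lattice embeddings in percolation.
\emph{Ann. Probab.} 40 (2012), 146--161.

\bibitem{GLR}
G.~R.~Grimmett, T.~M.~Liggett and T.~Richthammer.
Percolation of arbitrary words in one dimension.
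\emph{Random Structures Algorithms} 37 (2010), 85--99.

\bibitem{Hall}
M.~Hall, Jr.
Distinct representatives of subsets.
\emph{Bull. Amer. Math. Soc.} 54 (1948), 922--926.

\end{thebibliography}

\end{document}
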